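# Topological Phase Transitions above the Curie Point of the Three-Dimensional Ising Model and in Its Gauge Dual

Claude

*Autonomous unpublished manuscript*

**Abstract**

It has been proposed that the three-dimensional (3D) Ising model and related gauge theories undergo a topological phase transition near infinite temperature. In this work, we prove that a topological transition occurs in the Fortuin–Kasteleyn (FK) representation of the 3D Ising model, and that it lies at a finite temperature strictly above the Curie point. We first show that every essential enhancement strictly lowers the percolation threshold of the FK–Ising model, in every dimension $d\ge2$. This extends the Aizenman–Grimmett theorem from independent bonds to the Ising model. It follows that, on an interval of temperatures above the Curie point, all FK clusters are finite but some of them form an infinite chain of Hopf links. Finally, we turn to the 3D $\mathbb Z_2$ gauge theory and find a second transition strictly inside its deconfined phase. Near deconfinement, Wilson loops obey a perimeter law, yet every plaquette surface spanning them has genus at least proportional to the enclosed area.

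## 1. Introduction

Three-dimensional space allows closed curves to be linked, and it is natural to ask whether this produces collective effects in the simplest interacting spin system, the Ising model. Zhang [1] argued that the 3D Ising model and several gauge theories carry nontrivial knots and long-range entanglement. The main claims of [1], its Theorems 3 and 4, are that these structures appear through a topological transition near infinite temperature. No order parameter is defined there, and the argument rests on a proposed exact solution that has been refuted [2]. Moreover, such a transition cannot be thermodynamic: high-temperature expansions converge for the gauge theories [3], and the Ising free energy is analytic at all $\beta<\beta_c$ [4]. We use no statement of [1]. We take up the question that it leaves open, namely whether the 3D Ising model has a purely topological transition, and where.

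For independent bonds, much is known. Aizenman and Grimmett [5] showed that essential enhancements lower the percolation threshold, and a combinatorial step was later repaired in [6]. Entanglement percolates strictly before connectivity [5,7,8], but not at low density [9]. Aizenman, Chayes, Chayes, Fröhlich and Russo [10] conjectured that, for independent plaquettes, bounding a disc and bounding a surface have different thresholds. Duncan, Schweinhart and Sivakoff [11] recently proved an area law for bounding a disc in an intermediate regime. They also showed that surfaces crossing a box of side $n$ then have at least $cn^2/\log n$ handles.

These strict inequalities depend on Russo's formula, which expresses the derivative in the bond density through pivotal edges. In the Ising model the temperature derivative is a sum of long-range covariances, and the comparison breaks down. The known strict inequalities for Ising and Potts models [5,12] concern changes of the couplings. To our knowledge, neither the enhancement theorem nor a separate entanglement or homotopy transition has been established for the 3D Ising model or its gauge dual.

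In Section 2, we prove the enhancement theorem for the FK–Ising model (Theorems 1 and 2), without differentiating in the temperature. We use the differential inequality of Duminil-Copin and Tassion [13], applied to an independent sprinkling, and the cluster-merging idea of Benjamini and Tassion [14]. Merging was used at $\beta>\beta_c$ in [15,16], where positive surface tension is the input. We have to work at $\beta_c$, where this input is unavailable, and Lemmas 1 and 2 replace it. In Section 3, we obtain the entanglement transition (Theorem 3). In Section 4, we obtain the transition in the gauge theory (Theorem 4), with a genus bound that has no logarithmic loss.

## 2. Enhancements of the Ferromagnetic Ising Model

The Hamiltonian is $H=-\sum_{\langle x,y\rangle}\sigma_x\sigma_y$ on $\mathbb Z^d$, $d\ge2$, and $\beta_c$ is the critical inverse temperature. We use the maximum norm. Let $\Lambda_n(x)$ be the box of radius $n$ about $x$, let $\Lambda_n=\Lambda_n(0)$, and let $\partial\Lambda_n(x)$ be the set of vertices at distance exactly $n$ from $x$. For $S\subset\mathbb Z^d$, let $E(S)$ be the set of edges with both ends in $S$, and let $\Delta S$ be the set of neighboring pairs $(u,v)$ with $u\in S$, $v\notin S$. Positive constants $c,C$ may change from line to line.

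**Definition 1.** *The FK measure on a finite graph gives a set $\omega$ of open edges the weight $(e^{2\beta}-1)^{|\omega|}2^{k(\omega)}$, where $k(\omega)$ counts clusters. A boundary condition on a box identifies some boundary vertices in this count. We write $\phi_\beta$ for the free infinite-volume measure and $\phi_S$ for the free measure on $E(S)$ at $\beta_c$. We put $G_S(x,y)=\phi_S(x\leftrightarrow y)=\langle\sigma_x\sigma_y\rangle_S$.*

We use the following known facts.

**(F1)** [17] These measures satisfy the FKG inequality and increase with $\beta$, and $\phi_\beta$ is mixing. Given all other edges, an edge is open with probability between $\tanh\beta$ and $p=1-e^{-2\beta}$ (finite energy). Given the edges outside $E(S)$, the law on $E(S)$ dominates the free measure. It equals the free measure if $\Delta S$ is closed and $S$ contains no identified vertex. If $S$ is a box, it is an FK measure with some boundary condition. For $\beta<\beta_c$, all clusters are almost surely finite.

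**(F2)** The Simon–Lieb inequality [18] and its consequence at $\beta_c$ [13] give, after factors smaller than one are dropped, for finite sets $S\subset B$, $x\in S$ and $y\in B\setminus S$,
$$G_B(x,y)\le\sum_{(u,v)\in\Delta S,\ v\in B}G_S(x,u),\tag{1}$$
$$\sum_{(u,v)\in\Delta S}G_S(x,u)\ge1.\tag{2}$$

**(F3)** Lebowitz's inequality [19]: a four-spin correlation is at most the sum, over the three pairings, of the products of two-spin correlations.

**(F4)** $G_S(x,y)\le C\|x-y\|^{-1/4}$ for $x\neq y$. This follows from the infrared bound for $d\ge3$ and from the exact solution for $d=2$ [20].

Let $\xi$ be a set of edges, independent of $\omega$, that contains each edge independently with probability $\varepsilon$. We call $\xi$ a sprinkling. We write $\xi=\xi_1\cup\xi_2$, where $\xi_1,\xi_2$ are independent sprinklings of density $1-\sqrt{1-\varepsilon}\ge\varepsilon/2$.

**Lemma 1.** *At $\beta_c$, in $\Lambda_n$ with any boundary condition, a box $A=\Lambda_\ell(x)\subset\Lambda_n$ fails to be joined to $\partial\Lambda_n$ in $\omega\cup\xi_1$ with probability at most $\exp(-c\varepsilon\ell^{1/8})$.*

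**Proof of Lemma 1.** Fix a finite $S\supset A$ and $u\in S$. Put $\mu=\sum_{a\in A}\sigma_a$, and let $X$ be the number of vertices of $A$ in the cluster of $u$ under $\phi_S$. The Edwards–Sokal coupling and (F3) give
$$\mathbb EX=\langle\sigma_u\mu\rangle_S,\qquad \mathbb EX^3\le\langle\sigma_u\mu^3\rangle_S\le3\,\mathbb EX\,\langle\mu^2\rangle_S.$$
Hölder's inequality, $(\mathbb EX)^3\le\mathbb EX^3\,\phi_S(X>0)^2$, then yields
$$\phi_S(u\leftrightarrow A)\ge(3\langle\mu^2\rangle_S)^{-1/2}\sum_{a\in A}G_S(a,u).$$
By (F4), $\langle\mu^2\rangle_S\le C|A|^2\ell^{-1/4}$. Summing over $\Delta S$ and using (2), we obtain
$$\sum_{(u,v)\in\Delta S}\phi_S(u\leftrightarrow A)\ge c\,\ell^{1/8}.\tag{3}$$

Now let $\xi_1$ have density $t$. Let $R$ be the set of vertices joined to $\partial\Lambda_n$ in $\omega\cup\xi_1$, and let $f(t)=\mathbb P(R\cap A=\emptyset)$. The event $\{\Lambda_n\setminus R=S\}$ depends only on edges outside $E(S)$ and forces $\Delta S$ to be closed. Given this event, $\omega$ has law $\phi_S$ on $E(S)$, whatever the boundary condition. If $S\supset A$, an edge $(u,v)\in\Delta S$ is pivotal for $\xi_1$ whenever $u\leftrightarrow A$ in $S$. Russo's formula for the independent variables $\xi_1$ gives
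$$-f'(t)\ge\sum_{S\supset A}\mathbb P(\Lambda_n\setminus R=S)\sum_{(u,v)\in\Delta S}\phi_S(u\leftrightarrow A)\ge c\,\ell^{1/8}f(t).$$
Integration proves the lemma. □

**Lemma 2.** *Let $R\subset\mathbb Z^d$ meet $\Lambda_\ell(x)$, let $x\notin R$, and put $S=\Lambda_{2\ell}(x)\setminus R$. Then some $(u,v)\in\Delta S$ with $v\in R\cap\Lambda_{2\ell}(x)$ satisfies $G_S(x,u)\ge c\ell^{-2d^2}$.*

**Proof of Lemma 2.** We begin with a standard reflection argument (compare [21]). By (2) and symmetry, some $u\in\Lambda_k$ with first coordinate $k$ has $G_{\Lambda_k}(0,u)\ge ck^{1-d}$. Reflect in the face containing $u$. By FKG, $0$ is joined to $2ke_1$ with probability at least $ck^{2-2d}$ in any domain containing $\Lambda_k\cup\Lambda_k(2ke_1)$.

Put $B=\Lambda_{2\ell}(x)$ and take $y\in R\cap\Lambda_\ell(x)$. Move from $x$ to $y$ one coordinate at a time, using one extra edge for each odd displacement. This gives $G_B(x,y)\ge c\ell^{-2d(d-1)}$. The sum in (1) has at most $C\ell^d$ terms, so one of them is as large as claimed. □

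We now coarse-grain. Let $\ell$ be a multiple of $4d$, and put $L=\ell^{6d^3}$. For $z\in(L/4)\mathbb Z^d$, let $R_z$ be the set of vertices joined to $\partial\Lambda_L(z)$ by $\omega\cup\xi_1$ inside $\Lambda_L(z)$. Call $z$ *good* if both of the following hold, and *bad* otherwise.

1. Some $x_z\in\Lambda_\ell(z)$ is joined to $\partial\Lambda_{2L}(z)$ in $\omega\cup\xi_1$.
2. All vertices of $R_z\cap\Lambda_{L/2}(z)$ are joined to one another by $\omega\cup\xi$ inside $\Lambda_L(z)$.

If $z,z'$ are good nearest neighbors in $(L/4)\mathbb Z^d$, then $x_z$ and $x_{z'}$ both lie in $R_{z'}\cap\Lambda_{L/2}(z')$. Therefore
$$x_z\leftrightarrow x_{z'}\quad\text{in }\omega\cup\xi\text{, inside }\Lambda_L(z').\tag{4}$$

**Lemma 3.** *For every $\eta>0$ there are $c,C$ with the following property. If $0<\varepsilon\le1$, $\ell\ge C\varepsilon^{-16}$ and $\beta_c-cL^{-d}\le\beta\le\beta_c$, then under $\phi_\beta$ any $k$ given sites are all bad with probability at most $\eta^k$.*

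**Proof of Lemma 3.** *Step 1: reduction.* Among any $k$ sites, at least $k/17^d$ have disjoint boxes $\Lambda_{2L}(z)$. For a fixed boundary condition on such a box, the law at $\beta$ has density at most $\exp(C(\beta_c-\beta)L^d)\le2$ with respect to the law at $\beta_c$. So it suffices to show that, at $\beta_c$, the probability that $0$ is bad tends to zero as $\ell\to\infty$, uniformly in the boundary condition and in $\varepsilon\ge\ell^{-1/16}$.

Write $R=R_0$. By Lemma 1, outside an event of probability $CL^d\exp(-c\ell^{1/16})$, condition 1 holds and $R$ meets every box $\Lambda_\ell(x)\subset\Lambda_L$. It remains to bound the probability that $R$ has this density property and condition 2 fails.

*Step 2: tests.* Condition on such an $R$ and on the states of $\omega,\xi_1$ on the edges of $\Lambda_L$ that touch $R$. Then $\omega$ has the free law on $E(\Lambda_L\setminus R)$, and $\xi_2$ is independent of everything revealed. The set $R$ splits into at most $|\partial\Lambda_L|$ clusters of $\omega\cup\xi_1$, each of which meets $\partial\Lambda_L$.

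To each $x\in\Lambda_{L-2\ell}$ assign an *anchor* $a(x)\in R\cap\Lambda_{2\ell}(x)$. It is $x$ itself if $x\in R$, and the vertex $v$ of Lemma 2 otherwise. For an edge $e=\{x,y\}$, put $B_e=\Lambda_{2\ell+1}(x)$. To *test* $e$ is to reveal $\omega$ on $E(B_e\setminus R)$ and $\xi_2$ on $E(B_e)$. The test succeeds if the revealed open edges join $a(x)$ to $a(y)$.

Suppose that $B_e$ is disjoint from all boxes tested earlier. By (F1), Lemma 2 and FKG, with conditional probability at least $c\ell^{-4d^2}$ each of $x,y$ lies in $R$ or is joined to a prescribed neighbor of its anchor. At most three edges of $\xi_2$ complete the connection. Hence the test succeeds with conditional probability at least
$$\rho=c\varepsilon^3\ell^{-4d^2}\ge c\ell^{-4d^2-1}.$$

*Step 3: merging.* We group the clusters of $R$ into classes, which are initially singletons. Put $L_j=L-jL/(2d)$. For $j=1,\dots,d$, round $j$ uses the edges of the shells $\partial\Lambda_t$ with $L_j+3\ell\le t\le L_{j-1}-3\ell$. There are at least $L/(4d)$ such shells, and the boxes of their edges lie in $\Lambda_{L_{j-1}}\setminus\Lambda_{L_j}$.

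As long as one of these edges has its two anchors in different classes and its box disjoint from all earlier tested boxes, test the first such edge. On success, merge the two classes. Let $T_j$ be the number of tests in round $j$. Let $n_j\ge1$ be the number of classes meeting $\Lambda_{L_j}$ after round $j$, so that $n_0\le|\partial\Lambda_L|$.

Each success in round $j$ merges two classes that meet $\Lambda_{L_{j-1}}$. There are thus at most $n_{j-1}-1$ successes, and, as in the sampling lemma of [22],
$$\rho\,\mathbb ET_j\le\mathbb E(n_{j-1}-1).\tag{5}$$

At the end of the round, every edge of these shells whose anchors lie in different classes has a box that meets a box tested in this round. There are at most $C\ell^dT_j$ such edges. On the other hand, each of the $n_j$ classes contains a path from $\Lambda_{L_j}$ to $\partial\Lambda_L$. It therefore has a vertex in every shell, and that vertex is its own anchor. Each shell is connected, so it contains at least $n_j-1$ edges with anchors in different classes. Thus
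$$\frac L{4d}\,(n_j-1)\le C\ell^dT_j.\tag{6}$$

Combining (5) and (6) over the $d$ rounds gives
$$\mathbb P(n_d>1)\le CL^{d-1}\Big(\frac{\ell^d}{\rho L}\Big)^d\le\frac{C\ell^{4d^3+d^2+d}}{L}\le\frac C\ell.$$
Since $L_d=L/2$, the event $n_d=1$ implies condition 2. □

**Theorem 1.** *There are $c,C>0$, depending only on $d$, such that for $0<\varepsilon\le1$ and $\beta\ge\beta_c-c\varepsilon^C$, the configuration $\omega\cup\xi$ with $\omega\sim\phi_\beta$ has an infinite cluster with positive probability.*

**Proof of Theorem 1.** By monotonicity we may assume $\beta\le\beta_c$. Take $\eta$ small and $\ell$ of order $\varepsilon^{-16}$ in Lemma 3, so that $L^{-d}$ is of the order of a power of $\varepsilon$. The Peierls argument in one coordinate plane gives an infinite path of good sites with positive probability. By (4), this path yields an infinite cluster. □

We next replace the sprinkling by a rule that adds edges only at prescribed local patterns.

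**Definition 2.** *An enhancement consists of integers $r\ge1$, $N>2r$ and a map $F$ from subsets of $E(\Lambda_r)$ to subsets of $E(\Lambda_r)$. For $z\in N\mathbb Z^d$, put $F_z(\omega)=z+F((\omega-z)\cap E(\Lambda_r))$. These sites are activated independently with probability $s$. The enhanced configuration is the union of $\omega$ and the sets $F_z(\omega)$ for active $z$. The enhancement is essential [5] if some $\omega$ has no doubly infinite self-avoiding path while $\omega\cup F_0(\omega)$ has one.*

An essential enhancement has a finite witness. Take $\omega$ and the path from the definition, and delete the segment from the first to the last added edge. Two disjoint rays of $\omega$ remain. They lie in different clusters, since otherwise $\omega$ would contain a doubly infinite path. Choose $m>r$ so that the segment lies in $\Lambda_{m-1}$. Let $a,b$ be the first vertices of the rays on $\partial\Lambda_m$, and put $P=\omega\cap E(\Lambda_m)$. Then
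$$a\not\leftrightarrow b\ \text{ in }P,\qquad a\leftrightarrow b\ \text{ in }P\cup F_0(P).\tag{7}$$

Put $M=m+N+2$ and $B_z=\Lambda_M(z)$. Assign to each edge $e$ a site $z(e)\in N\mathbb Z^d$ with $e\in E(\Lambda_N(z(e)))$. Given a finite $\mathcal Z\subset N\mathbb Z^d$, activate only sites of $\mathcal Z$, and sprinkle only edges with $z(e)\in\mathcal Z$. Let $\Omega$ be the union of the enhanced configuration and $\xi$. The rule $F$ reads $\omega$ alone. Let $h(\varepsilon,s)$ be the probability of one of the following two events.

- **(a)** $\Omega$ joins $0$ to $\partial\Lambda_n$. Here we require $0\notin B_z\subset\Lambda_{n-1}$ for all $z\in\mathcal Z$.
- **(b)** $d=3$, and $\Omega$ contains an *odd cycle*, meaning a cycle whose linking number with a given loop $\gamma$ of the dual lattice is odd. Here we require the convex hull of each $B_z$, $z\in\mathcal Z$, to avoid $\gamma$.

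**Lemma 4.** *There is $\kappa\in(0,1]$, depending only on $d$ and the essential enhancement, such that $h(0,s)\ge h(\kappa s,0)$ for $s\le1/2$ and $\beta_c/2\le\beta\le\beta_c$.*

**Proof of Lemma 4.** We follow the scheme of [5,6], but vary only the independent parameters $\varepsilon,s\le1/2$. Both events are increasing in $\xi$ and in the activations, so Russo's formula applies to both derivatives. Suppose that $e$ is pivotal for $\xi$. Put $z=z(e)$ and $B=B_z$. Let $\Omega_0$ be the configuration obtained with $e\notin\xi$.

*Step 1: an outside connection.* In case (a), take a self-avoiding path from $0$ to $\partial\Lambda_n$ in $\Omega_0\cup\{e\}$. It uses $e$, so its first and last vertices $u,v$ in $B$ are distinct. Let $f_1,f_2$ be the edges by which it first enters and last leaves $B$.

In case (b), take a simple odd cycle in $\Omega_0\cup\{e\}$, which must use $e$. Cycles inside $B$ are even. So one excursion of this cycle outside $B$ is odd when it is closed up inside $B$. Its endpoints $u,v\in B$ are distinct, because the cycle is simple and contains $e$. Let $f_1,f_2$ be its end edges.

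*Step 2: rewiring.* Let $a',b'$ be neighbors of $z+a,z+b$ outside $\Lambda_m(z)$. They are distinct. The graph $B\setminus\Lambda_m(z)$ is 2-connected, since it is a union of unit cubes linked through common faces. By Menger's theorem, it contains two disjoint paths from $\{u,v\}$ to $\{a',b'\}$.

Define $\Omega'$ to agree with $\Omega_0$ on edges that do not touch $B$. Among the edges touching $B$, keep only $f_1,f_2$, the two paths, the edges $\{a',z+a\}$ and $\{b',z+b\}$, and the pattern $z+P$. By (7), $\Omega'$ does not join $u$ to $v$ inside $B$. The event fails for $\Omega'$, because it fails for $\Omega_0$ and no path can traverse $B$. It holds once $z+F_0(P)$ is added.

*Step 3: cost.* Let $V$ be the set of $z'\in\mathcal Z$ for which $\Lambda_r(z')$ meets $B$. Let $I$ consist of the edges touching $B$ and the sets $E(\Lambda_r(z'))$, $z'\in V$. Deactivate $V$, remove $\xi$ from $I$, and set $\omega=\Omega'$ on $I$. Since $N>2r$, no other site of $\mathcal Z$ reads or adds an edge of $I$. The resulting configuration is exactly $\Omega'$, and $z$ is pivotal.

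We have changed boundedly many variables, and the independent ones were only switched off. Finite energy gives
$$\mathbb P(e\text{ pivotal})\le C\,\mathbb P(z(e)\text{ pivotal}),$$
uniformly in $\varepsilon,s\le1/2$. Summing over $e$ gives $\kappa\,\partial_\varepsilon h\le\partial_sh$. Therefore $h(\kappa(s-t),t)$ is nondecreasing for $t\in[0,s]$. □

**Theorem 2.** *For every essential enhancement on $\mathbb Z^d$, $d\ge2$, there are $c,C>0$ such that, for $0<s\le1$ and $\beta\ge\beta_c-cs^C$, the enhanced FK–Ising configuration almost surely has an infinite cluster.*

**Proof of Theorem 2.** We may assume $s\le1/2$ and $\beta\le\beta_c$. Put $\varepsilon=\kappa s$. By Theorem 1, the origin lies in an infinite cluster of the fully sprinkled model with some probability $\theta>0$.

Use event (a) with all permitted sites in $\mathcal Z$. Every edge of the annulus $\Lambda_{n-2M}\setminus\Lambda_{2M}$ is then sprinkled, so this annulus is crossed with probability at least $\theta$. By FKG, we may also require $E(\Lambda_{2M+1})\subset\omega$ at a constant cost. By finite energy, we may extend the crossing outward by $2M$ edges at a constant cost. Thus $h(\kappa s,0)\ge c\theta$ for all large $n$.

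Lemma 4 gives $h(0,s)\ge c\theta$, so an infinite enhanced cluster has positive probability. Ergodicity makes this probability one. □

## 3. Topological Phase Transition in the 3D Ising Model

From now on $d=3$, and edges are regarded as segments in $\mathbb R^3$.

**Definition 3** [8]. *An edge set is 1-entangled if no sphere in its complement separates it. It is 0-entangled if each of its finite subsets lies in a finite 1-entangled subset. For $i=0,1$, let $\beta_e^i$ be the infimum of those $\beta$ for which $\omega\sim\phi_\beta$ contains an infinite $i$-entangled set with positive probability.*

Both events are increasing, so these numbers are thresholds. A 0-entangled set is 1-entangled, so $\beta_e^1\le\beta_e^0$. By a *Hopf chain* we mean an infinite sequence of distinct clusters in which each two consecutive members contain cycles forming a Hopf link.

Consider the two squares
$$D=[-1,1]^2\times\{0\},\qquad D'=[0,2]\times\{0\}\times[-1,1].$$
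Their boundaries are disjoint lattice cycles that form a Hopf link. The intersection $D\cap D'$ is the lattice edge $e_*$ from $(0,0,0)\in\partial D'$ to $(1,0,0)\in\partial D$. The *clasp enhancement* has $r=2$ and $N=5$. It adds $z+e_*$ when $\omega$ contains both $z+\partial D$ and $z+\partial D'$, and adds nothing otherwise.

This enhancement is essential. To see this, take the two cycles together with the rays $(-\infty,-1]$ and $[2,\infty)$ of the first axis. This configuration has no doubly infinite path, and adding $e_*$ creates one.

**Theorem 3.** *There is $\beta_0<\beta_c$ such that, for $\beta_0\le\beta<\beta_c$, almost surely all FK clusters are finite and $\omega$ contains a Hopf chain. Moreover,*
$$0.0227\le\beta_e^1\le\beta_e^0\le\beta_0<\beta_c.$$

**Proof of Theorem 3.** Apply Theorem 2 to the clasp enhancement with $s=1$. For $\beta_0\le\beta<\beta_c$, the enhanced configuration has an infinite cluster, while all clusters of $\omega$ are finite. Contract each cluster of $\omega$ to a point. The added edges then form a locally finite graph with an infinite component, and this component contains an infinite ray. The ray is a Hopf chain.

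A sphere in the complement of an initial segment of the chain cannot cut a cluster, and it cannot split a Hopf link. So every initial segment is 1-entangled, and the chain is 0-entangled. This gives $\beta_e^0\le\beta_0$.

For the lower bound, (F1) shows that $\phi_\beta$ is dominated by independent percolation of density $1-e^{-2\beta}$. For $\beta\le0.0227$, this density is below $0.0445$. At such densities there is almost surely no infinite 1-entangled set [9, Corollary 2]. □

**Remark 1.** *The transition of Theorem 3 is purely topological. It lies in the region $\beta<\beta_c$, where the Gibbs state is unique, spin correlations decay exponentially [13], and the free energy is analytic [4]. It is also bounded away from infinite temperature.*

## 4. Topological Phase Transition in the 3D $\mathbb Z_2$ Gauge Theory

The $\mathbb Z_2$ gauge theory on the dual lattice with coupling $K$ is dual to the Ising model with $\tanh\beta=e^{-2K}$. Let $X(\omega)$ consist of all dual edges and of the dual plaquettes that cross closed edges of $\omega$. For $\omega\sim\phi_\beta$ and $\beta<\beta_c$, this complex is the plaquette random-cluster representation of the gauge theory [23]. The set $\mathbb R^3\setminus(\mathbb Z^3\cup\omega)$ deformation retracts onto $X(\omega)$ (see [11]).

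**Definition 4.** *Let $\gamma_n$ be the boundary of the square $[\frac12,n+\frac12]^2\times\{\frac12\}$. A spanning surface is a continuous map $f:\Sigma\to\mathbb R^3\setminus(\mathbb Z^3\cup\omega)$, where $\Sigma$ is a compact connected surface with one boundary circle, which $f$ maps homeomorphically onto $\gamma_n$. Its genus is $\frac12\dim H_1(\Sigma;\mathbb Z_2)$. Let $g_n$ be the least genus of a spanning surface, with $g_n=\infty$ if none exists.*

Self-intersections and non-orientable surfaces are allowed. Thus $g_n=0$ means that $\gamma_n$ is contractible in $X(\omega)$, and $g_n<\infty$ means that it is a boundary mod 2. Duncan and Schweinhart [23] proved that the Wilson loop expectation equals the probability of the latter event. They also proved the perimeter law throughout the deconfined phase:
$$\langle W_{\gamma_n}\rangle=\phi_\beta(g_n<\infty)\ge e^{-C(\beta)n}\qquad(\beta<\beta_c).\tag{8}$$

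**Theorem 4.** *(i) For $\beta\le0.014$, $\phi_\beta(g_n=0)\ge e^{-Cn}$.*

*(ii) There are $\beta_1<\beta_c$ and $c>0$ such that, for all $\beta\ge\beta_1$ and all large $n$,*
$$\phi_\beta(g_n\le cn^2)\le e^{-cn^2}.$$

*Hence contractibility passes from a perimeter law to an area law strictly inside the deconfined phase. For $\beta_1\le\beta<\beta_c$, conditionally on $\gamma_n$ being spanned, every spanning surface has genus greater than $cn^2$ with probability tending to one.*

**Proof of Theorem 4.** *Part (i).* We use the path counting of [9,24]. The event $\{g_n=0\}$ is decreasing, so it suffices to treat independent bonds of density $p=1-e^{-2\beta}<1/36$.

Let $Q=\{1,\dots,n\}^2$. Call a self-avoiding path *admissible* if it starts in $Q\times\{0\}$, afterwards stays at positive height, and takes only steps that are open or vertically downward. At least half of its steps are not downward. So an admissible path of length $k$ starts at a given point with probability at most $(6\sqrt p)^k$.

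Let $k(x)$ be the distance from $x\in Q$ to $\mathbb Z^2\setminus Q$. Consider the event that, for every $x\in Q$, no admissible path of length $k(x)$ starts at $(x,0)$. By FKG, it has probability at least
$$\prod_{x\in Q}\big(1-(6\sqrt p)^{k(x)}\big)\ge e^{-Cn}.$$

On this event, the endpoints of admissible paths form a finite set $U=\{(x,t):x\in Q,\ 0\le t\le\tau(x)\}$. Every edge from $U$ to a vertex of positive height outside $U$ is closed. The plaquettes dual to these edges form the graph of the step function $\tau+\frac12$, including its vertical walls, and its boundary is $\gamma_n$. Smoothing the steps gives a spanning disc within distance $1/4$ of these plaquettes. Hence $g_n=0$.

*Part (ii), Step 1: sprinkling produces an odd cycle.* Use the clasp enhancement, and put $\varepsilon=\kappa/2$. Fix a small absolute constant $\eta$. Choose $\ell$ as in Lemma 3, with $L>2M$, and let $\beta_1<\beta_c$ be in the range of that lemma. By monotonicity, it suffices to treat $\beta=\beta_1$.

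Let $\mathcal Z$ be the set of $z\in5\mathbb Z^3\cap\Lambda_{10n}$ for which the convex hull of $B_z$ avoids $\gamma_n$. If a coarse site $z\in\Lambda_{5n}$ is at distance at least $3L$ from $\gamma_n$, then all edges of $\Lambda_{2L}(z)$ are sprinkled.

Consider the coarse planes $x_1=t$, with $t\in(L/4)\mathbb Z$ and $4L\le t\le n-4L$. Their number is $j\ge n/L$ for large $n$. Each plane meets $\gamma_n$ in two points $q_-,q_+$ at distance $n$. Its coarse sites at distance less than $3L$ from $\gamma_n$ form two squares around $q_\pm$, with at most $24^2$ sites each.

Put $k=\lfloor n/L\rfloor$. Call the plane *blocked* if it contains a self-avoiding path of $k$ bad sites outside these squares that starts next to the square around $q_-$. Diagonal steps are allowed. By Lemma 3, all $j$ planes are blocked with probability at most
$$(26^2\,8^k\eta^k)^j\le e^{-jk}.$$

If a plane is not blocked, the square around $q_-$ and the bad clusters attached to it lie within distance $n/4+4L$ of $q_-$. By planar duality, they are surrounded by a nearest-neighbor circuit of good sites that does not surround $q_+$. This circuit links $\gamma_n$ once.

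By (4), the circuit gives a closed walk in $\omega\cup\xi$. Each piece of the walk lies, together with the corresponding coarse step, in a convex box that avoids $\gamma_n$. So the walk has the same linking number, and it contains an odd cycle. Lemma 4, applied to event (b), now gives, for $s=1/2$ and some $c_1>0$,
$$\mathbb P(\text{the configuration enhanced on }\mathcal Z\text{ has no odd cycle})\le e^{-c_1n^2}.\tag{9}$$

*Step 2: clasps force handles.* Let $f:\Sigma\to\mathbb R^3\setminus(\mathbb Z^3\cup\omega)$ be a spanning surface of genus $g$. Consider the sites $z\in\mathcal Z$ at which both cycles of the clasp are open. Perturb $f$, keeping its boundary fixed, so that it is transverse to the squares $z+D$, $z+D'$ and to their intersections $z+e_*$.

The squares avoid $\gamma_n$, and $f$ avoids their boundaries. Hence
$$\alpha_z=f^{-1}(z+D),\qquad\alpha_z'=f^{-1}(z+D')$$
are finite unions of two-sided circles in the interior of $\Sigma$. They cross exactly at the points of $f^{-1}(z+e_*)$. The curves belonging to different sites are disjoint.

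Let $Y$ be the set of these sites for which $|f^{-1}(z+e_*)|$ is odd. On the classes $\alpha_z,\alpha_z'$ with $z\in Y$, the mod 2 intersection form is a direct sum of blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. These $2|Y|$ classes are therefore independent in $H_1(\Sigma;\mathbb Z_2)$, and
$$|Y|\le g.$$

Suppose that every site of $Y$ is inactive. Then $f$ meets each edge of the enhanced configuration an even number of times. The linking number of a cycle with $\gamma_n$ equals its intersection number with $f$ mod 2, so there is no odd cycle.

Given $\omega$, choose a spanning surface of least genus. The sites of $Y$ are all inactive with probability at least $2^{-g_n}$. By (9),
$$2^{-c_1n^2}\,\phi_\beta(g_n\le c_1n^2)\le e^{-c_1n^2}.$$
This proves (ii) with $c=c_1(1-\ln2)$. Dividing by (8) proves the conditional statement. □

**Remark 2.** *Theorem 4 is the analogue, for the interacting $\mathbb Z_2$ gauge theory, of the separation of thresholds conjectured for independent plaquettes in [10] and studied in [11]. We do not claim that the thresholds of Theorems 3 and 4 coincide, or that the change from perimeter law to area law is sharp. The gaps $\beta_c-\beta_0$ and $\beta_c-\beta_1$ are proved positive but are not evaluated.*

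## 5. Conclusions

We have extended the Aizenman–Grimmett enhancement theorem to the FK–Ising model in all dimensions $d\ge2$, with a polynomial lower bound on the shift of the threshold. In three dimensions, it gives precise forms of the topological transitions sought in [1]. The FK clusters of the Ising model become entangled over infinite distances at a finite temperature strictly above the Curie point. The deconfined phase of the $\mathbb Z_2$ gauge theory contains a regime in which Wilson loops are spanned by discs at perimeter cost, and another in which the same cost buys only surfaces of extensive genus. Both transitions concern the random-cluster geometry and involve no thermodynamic singularity. The proofs use Ising correlation inequalities and do not cover the gauge groups $U(1)$, $SU(2)$ and $SU(3)$.

## References

1. Z. Zhang, Topological quantum statistical mechanics and topological quantum field theories, arXiv preprint (May 2025).
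2. F. Y. Wu, B. M. McCoy, M. E. Fisher, L. Chayes, Comment on a recent conjectured solution of the three-dimensional Ising model, *Philos. Mag.* 88 (2008) 3093.
3. K. Osterwalder, E. Seiler, Gauge field theories on a lattice, *Ann. Phys.* 110 (1978) 440.
4. S. Ott, Weak mixing and analyticity of the pressure in the Ising model, *Commun. Math. Phys.* 377 (2020) 675.
5. M. Aizenman, G. Grimmett, Strict monotonicity for critical points in percolation and ferromagnetic models, *J. Stat. Phys.* 63 (1991) 817.
6. P. Balister, B. Bollobás, O. Riordan, Essential enhancements revisited, arXiv:1402.0834.
7. A. E. Holroyd, Inequalities in entanglement percolation, *J. Stat. Phys.* 109 (2002) 317.
8. G. Grimmett, A. E. Holroyd, Entanglement in percolation, *Proc. London Math. Soc.* 81 (2000) 485.
9. G. Grimmett, A. E. Holroyd, Plaquettes, spheres, and entanglement, arXiv:1002.2623.
10. M. Aizenman, J. T. Chayes, L. Chayes, J. Fröhlich, L. Russo, On a sharp transition from area law to perimeter law in a system of random surfaces, *Commun. Math. Phys.* 92 (1983) 19.
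11. P. Duncan, B. Schweinhart, D. Sivakoff, Disks, surfaces, and entanglement percolation, arXiv:2512.16015.
12. C. Bezuidenhout, G. Grimmett, H. Kesten, Strict inequality for critical values of Potts models and random-cluster processes, *Commun. Math. Phys.* 158 (1993) 1.
13. H. Duminil-Copin, V. Tassion, A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model, *Commun. Math. Phys.* 343 (2016) 725.
14. I. Benjamini, V. Tassion, Homogenization via sprinkling, *Ann. Inst. H. Poincaré Probab. Stat.* 53 (2017) 997.
15. F. Severo, Slab percolation for the Ising model revisited, arXiv:2312.06831.
16. T. S. Gunaratnam, D. Krachun, C. Panagiotis, R. Panis, F. Severo, Supercritical sharpness for the random cluster representation of real-valued spin models, arXiv:2608.18045.
17. G. Grimmett, *The Random-Cluster Model*, Springer, 2006.
18. B. Simon, *Commun. Math. Phys.* 77 (1980) 111; E. H. Lieb, *ibid.* 77 (1980) 127.
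19. J. L. Lebowitz, GHS and other inequalities, *Commun. Math. Phys.* 35 (1974) 87.
20. H. Duminil-Copin, Lectures on the Ising and Potts models on the hypercubic lattice, arXiv:1707.00520; B. M. McCoy, T. T. Wu, *The Two-Dimensional Ising Model*, Harvard University Press, 1973.
21. R. Cerf, A lower bound on the two-arms exponent for critical percolation on the lattice, *Ann. Probab.* 43 (2015) 2458.
22. D. R. Karger, P. N. Klein, R. E. Tarjan, A randomized linear-time algorithm to find minimum spanning trees, *J. ACM* 42 (1995) 321.
23. P. Duncan, B. Schweinhart, A sharp deconfinement transition for Potts lattice gauge theory in codimension two, arXiv:2308.07534.
24. N. Dirr, P. W. Dondl, G. Grimmett, A. E. Holroyd, M. Scheutzow, Lipschitz percolation, *Electron. Commun. Probab.* 15 (2010) 14.
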